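\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Contact Hilbert manifolds are classified by their homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every homotopy equivalence between separable infinite dimensional Hilbert manifolds with cooriented contact structures is homotopic to a contactomorphism. In particular Hilbert space has no exotic contact structure. We first show that a tube around a finite dimensional contact submanifold can be squeezed into any thinner tube, using an arbitrarily small amount of extra room. We then combine this with an extension theorem for germs to build a contactomorphism and its inverse simultaneously. As an example, the product of an overtwisted contact manifold with Hilbert space is an open subset of the infinite dimensional Heisenberg group.
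\end{abstract}

\section{Introduction}
Consider $H=\ell^2(\N,\C)$ with its real scalar product, the symplectic form $\omega(u,v)=\langle iu,v\rangle$ and the primitive $\lambda_w=\frac12\omega(w,\cdot)$. A \emph{Hilbert manifold} will be a connected, separable, metrizable smooth manifold without boundary modelled on $H$. A \emph{contact form} on it is a nowhere vanishing $1$-form $\alpha$ such that, on each hyperplane $\xi=\ker\alpha$, the map $v\mapsto d\alpha(v,\cdot)$ is an isomorphism from $\xi$ to $\xi^*$. A (cooriented) \emph{contact structure} is a contact form up to multiplication by positive functions, and a \emph{contactomorphism} is a diffeomorphism that preserves this structure. Examples are the Heisenberg group
$$\He=\R\times H,\qquad \alpha_{\rm st}=dz+\lambda,$$
the unit sphere of $H$ with the form $\lambda$, the jet space $J^1Q=T^*Q\times\R$ of a Hilbert manifold $Q$, and the product $Y\times H$ with the form $\beta+\lambda$, where $(Y,\beta)$ is a finite dimensional contact manifold. This article is about the classification of contact Hilbert manifolds.

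In finite dimensions a contact structure is far from being determined by the underlying manifold. In \cite{Ben} Bennequin found an exotic contact structure on $\R^3$, and in \cite{BEM} Borman, Eliashberg and Murphy extended the distinction between tight and overtwisted structures to all dimensions. Stabilization does not erase it: if $Y$ is overtwisted then so is $Y\times\C^n$ for every $n$ \cite{CMP}. There is also a quantitative rigidity. In \cite{EKP} Eliashberg, Kim and Polterovich proved a non-squeezing theorem in $\R/\Z\times\C^n$, which Chiu \cite{Chiu} and Fraser \cite{Fra} extended as follows. If $1\le\pi r^2<\pi R^2$, no compactly supported contact isotopy sends the closure of $\R/\Z\times B^{2n}_R$ into $\R/\Z\times B^{2n}_r$.

The smooth topology of Hilbert manifolds is much simpler. Building on Kuiper's theorem that the unitary group of $H$ is contractible \cite{Kui}, Burghelea and Kuiper \cite{BK}, Moulis \cite{Mou}, and Eells and Elworthy \cite{EE} proved the following statement.
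\begin{quote}
(S) Every Hilbert manifold is diffeomorphic to an open subset of $H$, and every homotopy equivalence between Hilbert manifolds is homotopic to a diffeomorphism.
\end{quote}

The question of how much symplectic rigidity survives in infinite dimensions goes back to Kuksin \cite{Kuk}, who proved non-squeezing for a class of compact perturbations of linear flows. In \cite{AM} Abbondandolo and Majer proved it for convex images of the ball, under bounds on the derivatives. Very recently Abbondandolo \cite{Abb} constructed a symplectomorphism of $H$ that sends a ball into a thinner cylinder. His example removes one obstruction, but it does not tell us whether there are others. On the contact side it was not known, to our knowledge, whether Hilbert space carries an exotic contact structure. We show that contact Hilbert manifolds have no invariant other than their homotopy type.

\begin{thm}[Classification theorem]\label{thm:main}
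Every homotopy equivalence between contact Hilbert manifolds is homotopic to a contactomorphism.
\end{thm}

There is no assumption of completeness, convexity or boundedness on the contact forms. Denote by $B_r\subset H$ the open ball of radius $r$, with $B_\infty=H$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item Every Hilbert manifold carries a contact structure, which is unique up to a diffeomorphism homotopic to the identity.
\item Every contact Hilbert manifold is contactomorphic to an open subset of $\He$. If it is contractible, like the unit sphere, it is contactomorphic to $\He$.
\item Let $Y,Y'$ be connected finite dimensional contact manifolds and let $0<r,r'\le\infty$. Then $Y\times B_r$ and $Y'\times B_{r'}$ are contactomorphic if and only if $Y$ and $Y'$ are homotopy equivalent.
\item Every contact structure on a Hilbert manifold has a contact form without closed Reeb orbits. It also has one whose Reeb flow is a free circle action, contractible as a loop of contactomorphisms.
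\end{enumerate}
\end{cor}

The main step is a squeezing result, Proposition \ref{prop:tube}. The following special case shows that the theorems of Eliashberg--Kim--Polterovich, Chiu and Fraser fail at every scale in infinite dimensions.

\begin{thm}\label{thm:squeeze}
Let $Y$ be a closed finite dimensional contact manifold, for instance $\R/\Z$, and let $0<r<R<R'$. There is a contact isotopy of $Y\times H$, supported in $Y\times B_{R'}$, that sends $Y\times\overline B_R$ into $Y\times B_r$.
\end{thm}

It is important for us that $R'$ can be arbitrarily close to $R$, because the proof of Theorem \ref{thm:main} performs infinitely many squeezings in a limited amount of room.

\begin{rem}
Our maps are smooth and have smooth inverses, but we claim no uniform bound on their derivatives. There is therefore no conflict with \cite{Kuk,AM}.
\end{rem}

\paragraph{Method.} Section \ref{sec:tubes} starts from the construction of \cite{Abb}, of which Lemma \ref{lem:hotel} is a homogeneous and vector valued version. That map preserves the norm, so it cannot shrink a ball. We use it as a change of coordinates in which a large part of the space lies near a subspace of infinite codimension, and we move this subspace by an explicit contact flow. Section \ref{sec:germs} extends germs along compact sets by means of Nash's twist \cite{Nash}, in the spirit of Gromov's theory of isocontact immersions \cite{Gro}. In Section \ref{sec:class} we exhaust the manifolds by tubes around finite dimensional submanifolds, as Eells and Elworthy do in the smooth case, and we conclude with Mazur's infinite repetition argument \cite{Maz}. A related passage to the limit was used for symplectic embeddings by Pelayo and V\~u Ng\d{o}c \cite{PVN}. The standard facts about Gray's argument that we need are in Appendix \ref{app:gray}.

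\section{Squeezing tubes}\label{sec:tubes}
Let $(Y,\beta)$ be a finite dimensional contact manifold. We give $Y\times H$ the contact form $\beta+\lambda$ and define
$$s:Y\times H\to Y\times[0,\infty),\qquad s(y,w)=(y,|w|^2).$$
A subset of $Y\times[0,\infty)$ is \emph{solid} if, together with a point $(y,t)$, it contains $\{y\}\times[0,t]$.

\begin{prop}\label{prop:tube}
Let $K\subset Y\times[0,\infty)$ be compact and solid, let $\Omega$ be an open neighbourhood of $K$, and let $\rho:Y\to(0,\infty)$ be smooth. There is a contactomorphism $\kappa$ of $Y\times H$ such that:
\begin{enumerate}
\item $\kappa$ is the end of a contact isotopy supported in $s^{-1}(K^+)$, for some compact $K^+\subset\Omega$;
\item $\kappa$ is the identity on $\{|w|^2\le\rho(y)\}$;
\item $\kappa(s^{-1}(K))\subset\{|w|^2<4\rho(y)\}$.
\end{enumerate}
\end{prop}

Theorem \ref{thm:squeeze} is the case $K=Y\times[0,R^2]$, $\Omega=Y\times[0,R'^2)$ and $\rho=r^2/4$.

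We call a subspace of $H$ \emph{middle} if it is closed, complex, and of infinite dimension and codimension. The orthogonal projection of $w$ on a closed subspace $A$ is denoted by $w_A$. The Hamiltonian vector field of a function $g$ on $H$ is $i\nabla g$.

\subsection{A homogeneous Hilbert hotel}
The statement and the proof of the next lemma are adapted from \cite{Abb}. We need infinite dimensional subspaces in place of complex lines, and we need $\lambda$ itself to be preserved, so we give the argument.

\begin{lem}\label{lem:hotel}
Let $A,E$ be middle subspaces and let $\epsilon>0$. There is a diffeomorphism $\psi$ of $H\setminus\{0\}$ that preserves the norm and the form $\lambda$, and such that
$$|w_A|\ge|w|/2\quad\text{implies}\quad|\psi(w)_E|\le\epsilon|w|.$$
\end{lem}
\begin{proof}
Since we may compose $\psi$ with a unitary map, we can assume that there is an orthogonal splitting $H=\bigoplus_{n\ge1}A_n\oplus\bigoplus_{n\ge0}E_n$ into middle subspaces with $A_1=A$ and $E_0=E$. For $n\geq1$ let $U_n$ be a unitary involution that exchanges $A_n$ with $A_{n+1}$ and $E_0$ with $E_n$, and is the identity on the other summands. It is the time one map of the Hamiltonian $k_n(w)=\frac\pi4\langle w-U_nw,w\rangle$. Put
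$$p_n(w)=\frac{|w_{E_0}|^2+\sum_{j\ge n}|w_{E_j}|^2}{\epsilon^2|w|^2},\qquad q_n(w)=\frac{4\sum_{j\ge n}|w_{A_j}|^2}{|w|^2}.$$
Let $a_n=n/(n+1)$, and let $\chi_n$ be a smooth function equal to $0$ on $(-\infty,a_n]$ and to $1$ on $[1,\infty)$. The Hamiltonian $\chi_n(p_n)\chi_n(q_n)k_n$ is a function of four Hermitian forms whose operators commute. These forms are therefore conserved, and each orbit is an orbit of a unitary one parameter group. So the flow is complete on $H\setminus\{0\}$ and preserves $|w|$, $p_n$ and $q_n$. It preserves $\lambda$ because the Hamiltonian is homogeneous of degree two. Its time one map $\psi_n$ satisfies
$$\psi_n=U_n\ \text{ where }\min(p_n,q_n)\ge1,\qquad \psi_n=\id\ \text{ where }\min(p_n,q_n)\le a_n.$$

Let $\Psi_0=\id$, $\Psi_n=\psi_n\circ\dots\circ\psi_1$, $P_n=p_n\circ\Psi_{n-1}$ and $Q_n=q_n\circ\Psi_{n-1}$. Since $p_{n+1}\le p_n$ and $q_{n+1}\le q_n$, the sequences $P_n$ and $Q_n$ are nonincreasing. We claim that for every $w$
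\begin{equation}\label{eq:stop}
\min(P_n(w),Q_n(w))<1\quad\text{for some }n.
\end{equation}
Otherwise $\Psi_n(w)=U_n\cdots U_1w$ for all $n$. Then $\epsilon^2|w|^2P_{n+1}(w)=\sum_{j\ge n}|w_{E_j}|^2$ tends to $0$, a contradiction.

By \eqref{eq:stop} there is an $m$ such that $\min(P_m,Q_m)<a_m$ at $w$, hence on a neighbourhood of $w$. On this neighbourhood $\Psi_n=\Psi_{m-1}$ for all $n\ge m$. The sequence $\Psi_n^{-1}=\psi_1^{-1}\circ\dots\circ\psi_n^{-1}$ is also locally stationary, because every point has a neighbourhood on which $q_n\le 1/2$ for all large $n$. Thus $\psi=\lim\Psi_n$ is a diffeomorphism, and it preserves the norm and $\lambda$.

Finally let $|w_A|\ge|w|/2$, and suppose that $P_n(w)\ge1$ for all $n$. By induction, the $A_n$ component of $\Psi_{n-1}(w)$ has norm $|w_A|$, so that $Q_n(w)\ge1$ and $\psi_n$ acts on this point as $U_n$. This contradicts \eqref{eq:stop}. Hence $P_n(w)<1$ for all large $n$, which gives $|\psi(w)_E|\le\epsilon|w|$.
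\end{proof}

\subsection{Moving a subspace of infinite codimension}
We fix a complete Riemannian metric on $Y$.

\begin{lem}\label{lem:sweep}
Let $L\subset Y\times(0,\infty)$ be a compact set that meets each line $\{y\}\times\R$ in a possibly empty interval. Fix a neighbourhood of $L$ and a sign $\pm$. There are a middle subspace $E$ and a uniformly continuous contactomorphism $G$ of $Y\times H$ such that:
\begin{enumerate}
\item $G$ is the end of a contact isotopy supported in the preimage under $s$ of a compact subset of the given neighbourhood;
\item if $w_E=0$, then $G(y,w)=(y,w')$ with $\pm(|w'|-|w|)\ge0$;
\item if $w_E=0$ and $s(y,w)\in L$, then $s(G(y,w))\notin L$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ be the Reeb field of $\beta$. For a function $h$ on $Y\times H$, denote by $X^\beta_h$ the contact vector field of $h(\cdot,w)$ on $Y$ and by $\nabla h$ the gradient in $w$. The vector field
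\begin{equation}\label{eq:field}
X_h=\Big(X^\beta_h-\tfrac12\langle w,\nabla h\rangle R,\ \ i\nabla h+\tfrac12(Rh)\,w\Big)
\end{equation}
satisfies $\alpha(X_h)=h$ and $\iota_{X_h}d\alpha=(Rh)\alpha-dh$ for $\alpha=\beta+\lambda$, so it is a contact vector field.

Let $\chi$ be a smooth function on $Y\times(0,\infty)$, equal to $1$ near $L$, with compact support in the given neighbourhood. Take $h=(\chi\circ s)\,g$, where $g$ is a continuous homogeneous real polynomial on $H$. Then $X_h$ and its derivative are bounded, so its flow is complete and consists of Lipschitz maps. By Euler's identity $\langle w,\nabla g\rangle$ is a constant multiple of $g$, so \eqref{eq:field} gives
$$X_h=(\chi\circ s)\,(0,i\nabla g)+gZ$$
for some smooth vector field $Z$. In particular $dg(X_h)=g\,dg(Z)$, and the set $\{g=0\}$ is invariant. On this set $y$ is constant and $\dot w=(\chi\circ s)\,i\nabla g$.

Write $H=E_0\oplus\dots\oplus E_m$ as an orthogonal sum of middle subspaces, with $m$ to be chosen, and let $E=E_1\oplus\dots\oplus E_m$. Fix $1\le j\le m$. Let $x$ be the component of $w$ in $E_0\oplus\dots\oplus E_{j-1}$ and $b$ its component in $E_j$, and put $g_j(w)=\langle b,\Gamma(x)\rangle$, where $\Gamma$ and a weight $k$ are defined as follows.
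\begin{itemize}
\item For the sign $+$, $\Gamma$ is a constant unit vector of $E_j$, and $k=0$.
\item For the sign $-$, $\Gamma(x)=x\otimes x$, and $k=2$. Here the complex Hilbert tensor square of $E_0\oplus\dots\oplus E_{j-1}$ is identified unitarily with $E_j$.
\end{itemize}
In both cases $g_j$ is invariant under $(x,b)\mapsto(e^{i\theta}x,e^{ik\theta}b)$, so $i\nabla g_j$ preserves $|x|^2+k|b|^2$.

Let $G_j$ be the time $\tau$ map of $X_h$ for $g=g_j$. Consider a point $(y,w)$ whose components in $E_j,\dots,E_m$ vanish. It lies in $\{g_j=0\}$. Hence $G_j(y,w)=(y,w')$, the components of $w'$ in $E_{j+1},\dots,E_m$ vanish, and
$$|w'|^2=|w|^2+(1-k)|b(\tau)|^2=|w|^2\pm|b(\tau)|^2.$$
If moreover $s(y,w)\in L$ and $\tau$ is small, then $\chi\circ s=1$ along the orbit, and
$$b(\tau)=i\tau\Gamma(w)+O(\tau^2),\qquad |\Gamma(w)|=|w|^k.$$
Since $|w|$ is bounded above and away from zero on $s^{-1}(L)$, we can fix $\tau$ so that $|b(\tau)|^2\ge c>0$ for all such points. The numbers $\tau$ and $c$ depend only on $L$ and $\chi$, and not on $j$, $m$ or the splitting.

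Choose $m$ such that $L\subset Y\times(0,mc)$, and put $G=G_m\circ\dots\circ G_1$. The first two properties hold by construction. If $w_E=0$, the squared norm changes monotonically, and by at least $c$ at each step that starts in $s^{-1}(L)$. So the point leaves $s^{-1}(L)$. It cannot come back, because the slices of $L$ are intervals.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tube}}
The map $(y,w)\mapsto(y,w/\sqrt{\rho(y)})$ pulls back $\beta/\rho+\lambda$ to $(\beta+\lambda)/\rho$, so we may assume that $\rho=1$. Let $t$ be the coordinate on $[0,\infty)$. Choose compact solid sets $K_1,K_2\subset\Omega$ such that $K_1$ is a neighbourhood of $K$ and $K_2$ is a neighbourhood of $K_1$.

Apply Lemma \ref{lem:sweep} twice. With the set $K_1\cap\{t\ge2\}$, its neighbourhood $K_2\cap\{t>1\}$ and the sign $+$, we get $E_+$ and $G_+$. With the set $K_2\cap\{t\ge3\}$, its neighbourhood $\Omega\cap\{t>2\}$ and the sign $-$, we get $E_-$ and $G_-$. Since $K_1$ and $K_2$ are solid,
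\begin{align*}
w_{E_+}=0,\ |w|^2\ge2\quad&\Longrightarrow\quad s(G_+(y,w))\notin K_1,\\
w_{E_-}=0,\ s(y,w)\in K_2\quad&\Longrightarrow\quad s(G_-(y,w))\in\{t<3\}.
\end{align*}
A point of $s^{-1}(K_2)$ with $|w_{E_\pm}|\le\epsilon|w|$ is at distance $O(\epsilon)$ from a point with $w_{E_\pm}=0$ and the same image under $s$. Outside $s^{-1}(K_2)$ the map $G_+$ is the identity. By uniform continuity there is thus an $\epsilon>0$ such that
\begin{align}
|w_{E_+}|\le\epsilon|w|,\ |w|^2\ge2\quad&\Longrightarrow\quad s(G_+(y,w))\notin K,\label{eq:plus}\\
|w_{E_-}|\le\epsilon|w|,\ s(y,w)\in K_2\quad&\Longrightarrow\quad s(G_-(y,w))\in\{t<4\}.\label{eq:minus}
\end{align}

Now split $H=A_+\oplus A_-$ orthogonally into two middle subspaces. Let $\psi_\pm$ be given by Lemma \ref{lem:hotel} for $A_\pm$, $E_\pm$ and $\epsilon$. Acting on the second factor, these maps are contactomorphisms of $Y\times(H\setminus\{0\})$ that preserve $s$. Define
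$$\kappa_+=\psi_+^{-1}\circ G_+^{-1}\circ\psi_+,\qquad\kappa_-=\psi_-^{-1}\circ G_-\circ\psi_-,\qquad\kappa=\kappa_-\circ\kappa_+.$$
These maps, and the conjugated isotopies, are the identity on $\{|w|^2\le1\}$ and so extend to $Y\times H$. The first two claims follow.

Let $p\in s^{-1}(K)$ and $(y,w)=\kappa_+(p)$. This point lies in $s^{-1}(K_2)$. If $|w|^2<2$ it is fixed by $\kappa_-$, and we are done. Suppose that $|w|^2\ge2$. The point $G_+(\psi_+(y,w))=\psi_+(p)$ lies in $s^{-1}(K)$, so \eqref{eq:plus} and Lemma \ref{lem:hotel} give $|w_{A_+}|<|w|/2$. Hence $|w_{A_-}|\ge|w|/2$, and \eqref{eq:minus} gives $\kappa(p)\in\{|w|^2<4\}$. \qed

\section{Germs along compact sets}\label{sec:germs}
\subsection{Domains over the Heisenberg group}
A \emph{domain} is a contact Hilbert manifold $M$ together with a local contactomorphism $\pi:M\to\He$. We use on it the form $\alpha=\pi^*\alpha_{\rm st}$. We will see in Proposition \ref{prop:domain} that such a map $\pi$ always exists.

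Write $H=\C^n\oplus H^n$, $\He_n=\R\times\C^n$ and $M_n=\pi^{-1}(\He_n)$. Then $M_n$ is a manifold of dimension $2n+1$, on which $\alpha$ restricts to a contact form $\beta$. By lifting the segments parallel to $H^n$ that start on $M_n$, we identify an open neighbourhood of $M_n$ in $M$ with an open subset of $M_n\times H^n$. This identification is injective by the uniqueness of path lifting, and it takes $\alpha$ to $\beta+\lambda$. We will also use that, if $u$ maps a compact space continuously to $M$, then any map uniformly close to $\pi\circ u$ lifts to a map close and homotopic to $u$.

The differential of $\pi$, followed by the projection to $H$, identifies each $(\xi,d\alpha)$ with $(H,\omega)$. If $f$ is a local contactomorphism between open subsets of two domains and $f^*\alpha'=c\alpha$, we obtain a map
$$Lf=c^{-1/2}df|_\xi$$
with values in the linear symplectic group $\Sp(H)$.

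\begin{defin}
Let $C\subset M_n$ be compact, and let $f$ be a germ along $C$ of a local contactomorphism from $M$ to $M'$. It has \emph{finite type} if for some $m\ge n$, and hence for all larger $m$, it has the form
$$f(y,w)=\big(f_m(y),\,c(y)^{1/2}w\big),\qquad (y,w)\in M_m\times H^m,$$
where $f_m$ takes values in $M'_m$ and $f_m^*\beta'=c\beta$. It is \emph{special} if, in addition, it is injective on $C$ and $Lf:C\to\Sp(2m)$ is null-homotopic for large $m$.
\end{defin}

A special germ is represented by an open embedding, and its inverse is a special germ along $f(C)$.

\subsection{Extension of germs}
\begin{prop}\label{prop:germ}
Let $M,M'$ be domains and let $C\subset D$ be compact subsets of $M_n$, with $C$ possibly empty. Let $f$ be a germ along $C$ of a local contactomorphism from $M$ to $M'$.
\begin{enumerate}
\item If $M'=\He$, then $f$ extends to a germ of a local contactomorphism along $D$.
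\item Let $h:M\to M'$ be continuous. If $f$ is special and $f|_C$ is homotopic to $h|_C$, then $f$ extends to a special germ $g$ along $D$ with $g|_D$ homotopic to $h|_D$.
\end{enumerate}
\end{prop}
\begin{proof}
We prove both statements together. Let $Y$ be a relatively compact open neighbourhood of $D$ in $M_n$, which we allow ourselves to shrink.

\smallskip\noindent\emph{Step 1: extension along $Y$.} Choose a smooth map $u_0$ from a neighbourhood of $\overline Y$ in $M_n$ to $M'$, equal to $f$ near $C$. In case 1 this is done with a cut-off function. In case 2 we ask that $u_0$ be homotopic to $h$ and take values in some $M'_m$. This is possible because $M'$ is an absolute neighbourhood retract. Indeed $f$ is homotopic to $h$ on a compact neighbourhood of $C$ in $M_n$, so it has a continuous extension homotopic to $h$. We approximate the composition of this extension with $\pi'$ by a smooth map to some $\He_m$, without changing it near $C$, and we lift.

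Choose a positive function $c$ that equals the conformal factor of $f$ near $C$. In the local coordinates $x_1,\dots,x_{2n+1}$ given by $\pi$, write
$$c\beta-u_0^*\alpha'=\sum_jb_j\,dx_j.$$
Let $C_1\subset Y$ be a compact neighbourhood of $C$ near which $u_0=f$ and all the $b_j$ vanish. In case 2 we also ask that $f$ be injective on $C_1$. Let $\vartheta\ge0$ be a smooth function that vanishes exactly on $C_1$ and equals $1$ on the supports of the $b_j$. Let $\iota$ be an embedding of $M_n$ in some $\R^d$. For large $N$ consider the map $v$, with values in some $\C^k$, whose components are
$$\frac{\vartheta+b_j}{\sqrt{2N}}\,e^{iNx_j},\qquad\frac{\vartheta-b_j}{\sqrt{2N}}\,e^{-iNx_j},\qquad\frac{\vartheta}{N},\qquad\frac{\vartheta\,\iota}{N}.$$
It is uniformly small and vanishes on $C_1$. For real functions $a$ and $\theta$, the map $ae^{i\theta}$ pulls back $\lambda$ to $\frac12a^2d\theta$. Therefore
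$$v^*\lambda=\sum_j\tfrac14\big((\vartheta+b_j)^2-(\vartheta-b_j)^2\big)dx_j=\sum_jb_j\,dx_j.$$
Place $v$ in the coordinates $l+1,\dots,l+k$ of $H$, and let $u$ be the lift of $\pi'\circ u_0+v$ that is close to $u_0$. It equals $f$ on $C_1$.

In case 2 take $l=m$. Then $u^*\alpha'=c\beta$, and $u$ takes values in $M'_{m+k}$. Moreover $u$ is injective. Indeed two points with the same image have the same image under $u_0$ and under $v$. If $\vartheta$ does not vanish there, they are equal because $\iota$ is injective. Otherwise both lie in $C_1$, where $u_0$ is injective.

In case 1 the difference $u^*\alpha'-c\beta$ vanishes on $C_1$. It consists of cross terms between $v$ and the coordinates $l+1,\dots,l+k$ of $u_0$. As $l\to\infty$ these coordinates tend to zero with all their derivatives, uniformly on the compact set $\overline Y$. So for fixed $N$ and large $l$ the difference is $C^1$-small. By Lemma \ref{lem:gray}(2) we can compose $u$ with an embedding of a smaller $Y$, equal to the identity near $C$, and obtain $u^*\alpha'=c\beta$ for a new positive function $c$.

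\smallskip\noindent\emph{Step 2: extension of the differential.} The map $c^{-1/2}du|_{\ker\beta}$ is a family of linear symplectic embeddings $a(y):\C^n\to H$. We claim that there is a smooth map $\hat a:Y\to\Sp(H)$ such that
$$\hat a|_{\C^n}=a,\qquad\hat a=Lf\ \text{ near }C.$$
In case 1, the symplectic automorphisms that extend $a(y)$ form a fibre bundle over $Y$ with fibre $\Sp(H^n)$. This group retracts onto the unitary group by the polar decomposition, so it is contractible by Kuiper's theorem. The section $Lf$ therefore extends from a neighbourhood of $C$ to $Y$.

In case 2 we can even take $\hat a$ with values in $\Sp(2m)$, for large $m$, and null-homotopic there. Since $Lf$ is null-homotopic, it extends from a neighbourhood of $C$ to a null-homotopic map $\tilde a:Y\to\Sp(2m)$. The space $\Sp(2m)/\Sp(2m-2n)$ of linear symplectic embeddings $\C^n\to\C^m$ is $2(m-n)$-connected. So for large $m$ the maps $\tilde a|_{\C^n}$ and $a$ are homotopic relative to a neighbourhood of $C$. Lifting this homotopy to $\Sp(2m)$ gives $\hat a$.

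\smallskip\noindent\emph{Step 3: extension to a neighbourhood.} For $y\in Y$ and small $w\in H^n$, let $W(y,w)$ be the vector of $\ker\alpha_{\rm st}$ at the point $\pi'(u(y))$ that projects to $c(y)^{1/2}\hat a(y)w$. Let $g_0(y,w)$ be the lift of $\pi'(u(y))+W(y,w)$ close to $u(y)$. At the points of $Y$ near $C$ the maps $g_0$ and $f$ have the same $1$-jet. Interpolate linearly between $\pi'\circ g_0$ and $\pi'\circ f$ with a cut-off function of $y$, and lift. We get a map $g_1$ that equals $f$ on a neighbourhood of $C$ in $M$ and has the same $1$-jet as $g_0$ along $Y$.

At each point of $Y$ the differential of $g_1$ is invertible, the form $c^{-1}g_1^*\alpha'$ equals $\alpha$, and their exterior derivatives agree on $\xi$. Lemma \ref{lem:gray}(1) gives a germ of diffeomorphism $\phi_1$ along $D$, fixing $D$ and a neighbourhood of $C$, such that $g=g_1\circ\phi_1$ is a local contactomorphism. This proves case 1.

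In case 2 we carry out Step 3 between $M_m$ and $M'_m$, and extend the result by the formula that defines finite type. Then $g$ equals $f$ near $C$ and equals $u$ on $D$. At the points of $D$ the differentials of the Gray isotopy $\phi_t$ are conformally symplectic on $\xi$, so $Lg$ is homotopic to $\hat a$. Hence $g$ is special.
\end{proof}

\section{The classification}\label{sec:class}
\subsection{Every contact Hilbert manifold is a domain}
For a round ball $B$ in $\He$ we denote by $tB$ the concentric ball with $t$ times the radius. All our balls are open and have their centre in $\bigcup_n\He_n$.

\begin{lem}\label{lem:extend}
Let $B_1,\dots,B_k$ be balls in $\He$, where $k\geq 0$. Let $f$ be a local contactomorphism to $\He$ defined near the closure of $\bigcup_j3B_j$. For every bounded open set $T\subset\He$ there is a local contactomorphism $T\to\He$ that equals $f$ on $T\cap\bigcup_jB_j$.
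\end{lem}
\begin{proof}
Let $B_j$ have centre $c_j$ and radius $r_j$, and choose $n$ so that all the $c_j$ lie in $Y=\He_n$. In $Y\times[0,\infty)$ choose a compact solid set $K\supset s(T)$ and a bounded open neighbourhood $\Omega$ of $K$. Let $C$ be the closure of $Y\cap\bigcup_j3B_j$. Let $D\subset Y$ be a compact set whose interior contains $C$ and the projection of $\Omega$.

By Proposition \ref{prop:germ}(1) the germ of $f$ along $C$ extends to a germ $g$ along $D$. For small $\epsilon$ the map $g$ is defined on $V=\operatorname{int}D\times\{|w|^2<8\epsilon\}$. It also agrees with $f$ on $V\cap\bigcup_j3B_j$, because this set projects into $C$. So $f$ and $g$ define a local contactomorphism $F$ on $V\cup\bigcup_j3B_j$.

Let $\rho_0(y)$ be the maximum of $0$ and the numbers $r_j^2-|y-c_j|^2$, and choose a smooth function $\rho$ with $\rho_0<\rho<\rho_0+\epsilon$. The map $\kappa$ of Proposition \ref{prop:tube} is the identity on $\bigcup_jB_j$. Let $(y,w)\in\kappa(T)$, so that $y\in\operatorname{int}D$ and $|w|^2<4\rho(y)$. If $\rho_0(y)\le\epsilon$, then $(y,w)\in V$. Otherwise $|w|^2<8\rho_0(y)$, and $(y,w)$ lies in some $3B_j$. Hence $F\circ\kappa$ is defined on $T$, and it is the required map.
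\end{proof}

\begin{prop}\label{prop:domain}
Every contact Hilbert manifold $M$ admits a local contactomorphism $M\to\He$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:darboux} there is a locally finite open cover $(U_i)$ of $M$ with contactomorphisms $\varphi_i$ from $U_i$ onto bounded open subsets of $\He$. Let $m(x)$ be the number of sets $U_i$ that contain $x$. Since $M$ is metrizable, the cover has an open star refinement. So we can choose for each $x$ an open neighbourhood $N_0(x)$ and an index $i(x)$ such that
\begin{equation}\label{eq:star}
N_0(x')\cap N_0(x)\ne\emptyset\quad\text{implies}\quad N_0(x')\subset U_{i(x)}.
\end{equation}
We take $N_0(x)$ inside every $U_i$ that contains $x$. Next choose open neighbourhoods $N_0(x)\supset N_1(x)\supset\cdots$ of $x$ such that, for each $k$ and each $U_i\ni x$, there is a ball $B$ with
\begin{equation}\label{eq:nested}
\varphi_i(N_{k+1}(x))\subset B,\qquad\overline{3B}\subset\varphi_i(N_k(x)).
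\end{equation}
Pick points $x_1,x_2,\dots$ such that the sets $N_{2m_j}(x_j)$ cover $M$, where $m_j=m(x_j)$. We will construct local contactomorphisms
$$f_l:\bigcup_{j\le l}N_{m_j}(x_j)\to\He,\qquad f_{l+1}=f_l\ \text{ on }\ \bigcup_{j\le l}N_{2m_j}(x_j),$$
starting with the empty map $f_0$. This sequence is locally stationary, and its limit proves the proposition.

We pass from $f_l$ to $f_{l+1}$ in finitely many moves. At each moment we have a local contactomorphism on a union of sets $N_{k_j}(x_j)$. Initially it is $f_l$, with $k_j=m_j$ for $j\le l$, and the index $l+1$ is not yet present. We make one move for each element $i$ of the finite set $\{i(x_1),\dots,i(x_{l+1})\}$, in two stages.
\begin{enumerate}
\item[(a)] For each index $j$ that is present and has $x_j\in U_i$, increase $k_j$ by one. By \eqref{eq:nested} and Lemma \ref{lem:extend}, there is a local contactomorphism $F:U_i\to\He$ that agrees with the current map on all the sets that have just been shrunk.
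\item[(b)] For each $j\le l+1$ with $i(x_j)=i$, set $k_j=0$ and use $F$ on $N_0(x_j)$. On the other sets keep the current map.
\end{enumerate}
The new map is well defined. Indeed, by \eqref{eq:star}, any of the other sets that meets a set used in (b) was shrunk in (a).

Each $k_j$ is increased at most $m_j$ times in all, and it is set to $0$ once. So it never exceeds $2m_j$, and the map is never changed on $N_{2m_j}(x_j)$ for $j\le l$. At the end $k_j\le m_j$ for all $j\le l+1$, and we obtain $f_{l+1}$ by restriction.
\end{proof}

\subsection{Collapsing onto compact sets}
Let $M$ be a domain. A \emph{ball} of $M$ is an open set $B$ that $\pi$ maps diffeomorphically onto a ball of $\He$. For $t<1$ the concentric ball $tB\subset B$ is defined, and the corresponding closed ball is closed in $M$ because $M$ is Hausdorff. A subset of $M$ has \emph{finite size} if it lies in a finite union $tB_1\cup\dots\cup tB_k$ with $t<1$. Finite unions of such sets have finite size, every compact set has a neighbourhood of finite size, and $M$ is a countable union of sets of finite size.

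\begin{lem}\label{lem:collapse}
Let $T\subset M$ have finite size. There is an open set $T^+\supset T$ of finite size such that, for all large $n$, the set $D=\overline{T^+}\cap M_n$ is compact and has the following property. For every neighbourhood $V$ of $D$ there is a contactomorphism $\kappa$ of $M$ such that:
\begin{enumerate}
\item $\kappa$ has support in $T^+$, it is the identity near $D$, and $\kappa(T)\subset V$;
\item for every neighbourhood $W$ of $D$ there is a contactomorphism $\sigma$ of $M$, with support in $V\cap T^+$, such that $\sigma(\kappa(T))\subset W$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $T\subset\bigcup_jtB_j$. Choose $t<t'<t''<1$, put $T^+=\bigcup_jt''B_j$, and take $n$ so large that all the centres lie in $M_n$. Then $D$ is a finite union of closed finite dimensional balls. The $B_j$ lie in the part of $M$ identified with an open subset of $M_n\times H^n$. For $\tau<1$ the set $\bigcup_j\tau B_j$ corresponds to $s^{-1}(\Omega_\tau)$, where $\Omega_\tau$ is open and has compact solid closure.

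Choose a constant $\rho>0$ with $T^+\cap\{|w|^2<5\rho\}\subset V$. Proposition \ref{prop:tube}, applied to $\overline{\Omega_t}\subset\Omega_{t'}$ and $\rho$, gives $\kappa$. We have
$$\kappa(T)\subset s^{-1}(K'),\qquad K'=\overline{\Omega_{t'}}\cap(M_n\times[0,4\rho]).$$
To get $\sigma$ we apply the proposition again, to $K'\subset\Omega_{t''}\cap(M_n\times[0,5\rho))$ and to a constant $\rho'$ with $T^+\cap\{|w|^2<4\rho'\}\subset W$. Both supports are closed subsets of $\overline{T^+}$, hence of $M$, so both maps extend to $M$ by the identity.
\end{proof}

\subsection{Construction of the contactomorphism}
\begin{prop}\label{prop:iso}
Homotopy equivalent domains are contactomorphic.
\end{prop}
\begin{proof}
Let $M,M'$ be the two domains. Put $X^k=M$ for odd $k$ and $X^k=M'$ for even $k$. Let $h_k:X^k\to X^{k+1}$ be a fixed homotopy equivalence for odd $k$, and a homotopy inverse of it for even $k$. Choose sets $S_k\subset X^k$ of finite size such that those of odd index cover $M$ and those of even index cover $M'$.

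For $k=1,2,\dots$ we make the following choices in turn, ignoring the conditions that involve an index smaller than $1$.
\begin{enumerate}
\item An open set $T_k\subset X^k$ of finite size that contains $S_k\cup T_{k-2}^+\cup g_{k-1}(V_{k-1})$.
\item Sets $T_k^+$ and $D_k$ as in Lemma \ref{lem:collapse}. Since $g_{k-1}$ has finite type, we can take $n$ so large that $D_k$ contains $C_k=g_{k-1}(D_{k-1})$.
\item An open contact embedding $g_k$ of a neighbourhood of $D_k$ in $X^{k+1}$, whose germ along $D_k$ is special, which is homotopic to $h_k$ on $D_k$, and which equals $g_{k-1}^{-1}$ near $C_k$. It exists by Proposition \ref{prop:germ}(2). Indeed $h_k\circ g_{k-1}$ is homotopic on $D_{k-1}$ to the inclusion, so $g_{k-1}^{-1}$ is homotopic to $h_k$ on $C_k$.
\item An open neighbourhood $V_k$ of $D_k$, on which $g_k$ is defined, such that the closure of $g_k(V_k)$ has finite size and lies in the image of $g_k$.
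\item A map $\kappa_k$ given by Lemma \ref{lem:collapse} for $T_k$ and $V_k$.
\end{enumerate}
The map $\kappa_{k+1}$ is the identity near $C_{k+1}$. So there is a neighbourhood $W_k\subset V_k$ of $D_k$ on which $g_{k+1}\circ\kappa_{k+1}\circ g_k=\id$. Lemma \ref{lem:collapse} gives a contactomorphism $\sigma_k$, with support in $V_k\cap T_k^+$, such that $\sigma_k(\kappa_k(T_k))\subset W_k$. Define the open contact embeddings
$$e_k=g_k\circ\sigma_k\circ\kappa_k:T_k\to T_{k+1}.$$
By the choice of $V_k$, the image under $g_k$ of the support of $\sigma_k$ is closed in $X^{k+1}$. Hence $\theta_k=g_k\circ\sigma_k\circ g_k^{-1}$ extends by the identity to a contactomorphism of $X^{k+1}$ with support in $T_{k+1}$. On $T_k$ we have
$$e_{k+1}\circ e_k=\theta_{k+1}\circ(g_{k+1}\circ\kappa_{k+1}\circ g_k)\circ\sigma_k\circ\kappa_k=\phi_k,$$
where $\phi_k=\theta_{k+1}\circ\sigma_k\circ\kappa_k$ is a contactomorphism of $X^k$ with support in $T_{k+2}$.

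Let $\Phi_1$ and $\Phi_2$ be the identity maps of $M$ and $M'$, and put $\Phi_{k+2}=\Phi_k\circ\phi_k^{-1}$. Then $\Phi_k$ has support in $T_k$, so it maps $T_k$ onto itself. The contact embeddings
$$F_k=\Phi_{k+1}\circ e_k\circ\Phi_k^{-1}:T_k\to T_{k+1}$$
satisfy $F_{k+1}\circ F_k=\Phi_{k+2}\circ\phi_k\circ\Phi_k^{-1}=\id$ on $T_k$. It follows that
$$F_{k+2}=F_{k+2}\circ F_{k+1}\circ F_k=F_k\quad\text{on }T_k.$$
The maps of odd index thus define a local contactomorphism $M\to M'$, and those of even index define its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h:M\to M'$ be a homotopy equivalence. The contact Hilbert manifold $J^1M$ retracts onto $M$. By Propositions \ref{prop:domain} and \ref{prop:iso} there are contactomorphisms $a:M\to J^1M$ and $b:M'\to J^1M$. The map $b\circ h\circ a^{-1}$ induces a homotopy equivalence of the base $M$, which by (S) is homotopic to a diffeomorphism. The natural lift $\varphi$ of this diffeomorphism to $J^1M$ is a contactomorphism homotopic to $b\circ h\circ a^{-1}$. Then $b^{-1}\circ\varphi\circ a$ is a contactomorphism homotopic to $h$.
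\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By (S), a Hilbert manifold $M$ is diffeomorphic to $J^1M$ and to an open subset of $\He$. The first three statements then follow from Theorem \ref{thm:main}. For the last one, the Reeb field of $J^1M$ is $\partial_z$, which has no closed orbit. On the other hand the unit sphere $S\subset H$ is contractible, so $M$ is also contactomorphic to $S\times T^*M$ with the form $\lambda+p\,dq$. The Reeb flow of this form is the action of the unit complex numbers on $S$. It is a loop in the unitary group, which acts by contactomorphisms and is contractible.
\end{proof}

\appendix
\section{Gray's argument}\label{app:gray}
Let $\alpha_t=\alpha_0+t(\alpha_1-\alpha_0)$, $t\in[0,1]$, be contact forms on an open subset of a Hilbert manifold or of a finite dimensional manifold. Since $d\alpha_t$ identifies $\xi_t=\ker\alpha_t$ with its dual, there is a unique smooth vector field $X_t\in\xi_t$ with
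$$\iota_{X_t}d\alpha_t=\alpha_0-\alpha_1\quad\text{on }\xi_t.$$
By Cartan's formula its flow $\phi_t$ pulls back $\alpha_t$ to a positive multiple of $\alpha_0$, wherever it is defined. The field vanishes at the points where $\alpha_0$ and $\alpha_1$ are proportional. In general it is not complete, and we use it only in the following two situations.

\begin{lem}\label{lem:gray}
Let $\alpha_0$ be a contact form and $\alpha_1$ a $1$-form, both defined near a compact set $D$. Suppose that one of the following holds:
\begin{enumerate}
\item at each point of $D$ we have $\alpha_1=\alpha_0$ and $d\alpha_1=d\alpha_0$ on $\xi_0$;
\item the manifold is finite dimensional, and $\alpha_1$ is sufficiently $C^1$-close to $\alpha_0$ on a fixed compact neighbourhood of $D$.
\end{enumerate}
Then $\phi_t$ is defined near $D$ for $t\in[0,1]$, and $\phi_1^*\alpha_1$ is a positive multiple of $\alpha_0$. The maps $\phi_t$ fix the points where the two forms are proportional.
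\end{lem}
\begin{proof}
The contact condition is open, so in both cases all the $\alpha_t$ are contact forms near $D$. In the first case $X_t$ vanishes on $D$, and the set of points whose orbit exists up to time $1$ is open. In the second case $X_t$ is uniformly small, so orbits that start near $D$ stay in the compact neighbourhood.
\end{proof}

\begin{cor}\label{cor:darboux}
Every point of a contact Hilbert manifold has a neighbourhood contactomorphic to an open subset of $\He$.
\end{cor}
\begin{proof}
At the given point $(\xi,d\alpha)$ is linearly isomorphic to $(H,\omega)$, because separable infinite dimensional symplectic Hilbert spaces are all isomorphic \cite[Section 1]{AM}. So there is a chart with values in $\He$, centred at this point, in which $\alpha$ and $\alpha_{\rm st}$ satisfy the first hypothesis of Lemma \ref{lem:gray} with $D=\{0\}$.
\end{proof}

\end{document}
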